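\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\vt}{\vartheta}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fr}{\mathrm{Fr}}
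\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\bs}{\backslash}

\title[Non-singular representations and Lapid's conjecture]{Distinguished non-singular supercuspidal representations and Lapid's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a multiplicity formula for non-singular supercuspidal representations of a tamely ramified $p$-adic group with respect to an arbitrary involution. The sign character in the formula is given explicitly in terms of roots. It follows that Lapid's conjecture holds for all of Kaletha's supercuspidal $L$-packets. We then treat irreducible representations that need not be supercuspidal. We prove the conjecture for semisimple parameters when the cuspidal support lies in one of these packets, we reduce it to the tempered case for quasi-split involutions, and we prove it on inertia for every irreducible representation.
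\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Let $G$ be a connected reductive group over a non-archimedean local field $F$, let $\theta$ be an involution of $G$, and let $H=G^\theta$. A representation $\pi$ of $G(F)$ is \emph{$H$-distinguished} if $\Hom_{H(F)}(\pi,\mathbf 1)\neq0$. One wants to decide when this happens, and to know what it implies about the Langlands parameter of $\pi$.

For tame supercuspidal representations, Hakim and Murnaghan \cite{HM} reduced the first problem to a compact-mod-center group; see also \cite{HL,Hak}. Zhang \cite{Zha} combined their result with Lusztig's work over finite fields \cite{Lus}. He proved that a regular supercuspidal representation, in the sense of Kaletha \cite{Kal19}, is distinguished exactly when it comes from a pair $(S,\mu)$ with $\theta(S)=S$ and $\mu|_{S^\theta(F)}=\varepsilon_S\eta_S$. Here $\varepsilon_S$ and $\eta_S$ are two quadratic characters. He deduced that $\pi^\vee\simeq\pi\circ\theta$ for distinguished regular representations that are of depth zero or epipelagic, and later for unramified Galois involutions \cite{Zhb}. The general case depends on whether $\eta_S$ is trivial on the norms $s\theta(s)$, and he left this open.

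Since then Wang \cite{Wan} has studied regular supercuspidal representations for Galois pairs, and Liu and Nie \cite{LN} have extended Lusztig's formula to deep level Deligne--Lusztig representations. Over finite fields, twisted self-duality of distinguished representations was proved by Kapon \cite{Kap} for $\GL_n$, and by Dagan \cite{Dag} up to Lusztig families in general. Dagan lists the passage to $p$-adic groups, for supercuspidal and for induced representations, as an open problem.

This article extends Zhang's criterion to a multiplicity formula for non-singular pairs and answers his question. It then carries the consequences for Langlands parameters beyond supercuspidal representations.

\subsection*{Main results}
The hypotheses on $G$ and on the residual characteristic $p$ are listed below. A \emph{non-singular pair} $(S,\mu)$ consists of a tame elliptic maximal torus of $G$ and a character of $S(F)$, subject to conditions recalled in Section \ref{ss.kaletha}. It gives a finite direct sum $\pi_{(S,\mu)}$ of supercuspidal representations. Regular pairs are non-singular, and for them $\pi_{(S,\mu)}$ is irreducible. For an involution $\vt$ stabilizing $S$, Section \ref{ss.character} defines a quadratic character $\epsilon_\vt$ of $S^\vt(F)$ as a product over roots.

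\begin{thm}[Theorem \ref{thm.main}]\label{thm.intro1}
Let $(S,\mu)$ be a non-singular pair. The dimension of $\Hom_{H(F)}(\pi_{(S,\mu)},\mathbf 1)$ is the number of double cosets $S(F)gH(F)$ in $G(F)$ such that $\vt=\Ad(g)\circ\theta\circ\Ad(g)^{-1}$ satisfies
\[
\vt(S)=S\qquad\text{and}\qquad\mu|_{S^\vt(F)}=\epsilon_\vt .
\]
\end{thm}

The character $\epsilon_\vt$ equals Zhang's product $\varepsilon_S\eta_S$. Our formula for it shows that both factors are trivial on norms.

\begin{cor}[Corollary \ref{cor.dual}]\label{cor.intro}
If $\pi_{(S,\mu)}$ is $H$-distinguished, then $\pi_{(S,\mu)}^\vee\simeq\pi_{(S,\mu)}\circ\theta$. In particular $\pi^\vee\simeq\pi\circ\theta$ for every $H$-distinguished regular supercuspidal representation $\pi$.
\end{cor}

The second part of the article concerns the following conjecture; see \cite{Gla}.

\begin{conj}[Lapid]\label{conj}
The $L$-packet of an irreducible $H$-distinguished representation is stable under $\tau\mapsto\tau^\vee\circ\theta$.
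\end{conj}

Kaletha \cite{Kal21} attached $L$-packets to the torally wild supercuspidal parameters, regular or not. We call them \emph{Kaletha packets}. Suppose the cuspidal support of an irreducible $\pi$ lies in a Kaletha packet of a Levi subgroup $M$. Composing the parameter of that packet with ${}^LM\to{}^LG$ gives the \emph{semisimple parameter} $\varphi^\sss_\pi$. We write $\varphi_\pi^\FS$ for the Fargues--Scholze parameter \cite{FS}, which is defined for every $\pi$. We call $\theta$ \emph{quasi-split} if it sends some Borel subgroup of $G_{\bar F}$ to an opposite one. Galois involutions are quasi-split.

\begin{thm}\label{thm.intro2}
Let $F$ have characteristic zero, and let $\pi$ be an irreducible $H$-distinguished representation of $G(F)$.
\begin{enumerate}
\item If $\pi$ lies in a Kaletha packet, then Conjecture \ref{conj} holds for $\pi$.
\item If the cuspidal support of $\pi$ lies in a Kaletha packet, then $\varphi^\sss_{\pi^\vee}$ and $\varphi^\sss_{\pi\circ\theta}$ are conjugate. If the cuspidal support is regular, then $\pi^\vee$ and $\pi\circ\theta$ have the same cuspidal support.
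\item Let $\theta$ be quasi-split, and let $(P=MN,\tau,\lambda)$ be the Langlands data of $\pi$. Then some $G(F)$-conjugate $\vt$ of $\theta$ stabilizes $M$ and negates $\lambda$, and the tempered representation $\tau$ is $M^\vt$-distinguished.
\item If $p$ does not divide the order of the Weyl group, then $\varphi^\FS_{\pi^\vee}$ and $\varphi^\FS_{\pi\circ\theta}$ have conjugate restrictions to inertia.
\end{enumerate}
\end{thm}

Part (3) needs no hypothesis on $p$. Part (4) has no hypothesis on $\pi$; it uses the recent preprints of Cotner and Feng \cite{CFa,CFb}, which are not needed elsewhere. Parts (2) and (3) together give the full conjecture when the cuspidal support lies in a Kaletha packet and either $\pi$ is tempered or $\theta$ is quasi-split. This holds for any local Langlands correspondence with the standard compatibilities (Corollary \ref{cor.full}).

\begin{remark}
We do not prove Conjecture \ref{conj} for all representations. If the cuspidal support is outside the Kaletha packets, we control the parameter only on inertia. If $\pi$ is not tempered and $\theta$ is not quasi-split, we do not in general control the monodromy. Also, when $\pi_{(S,\mu)}$ is reducible, Theorem \ref{thm.intro1} gives only the total multiplicity of its constituents.
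\end{remark}

\subsection*{Organization of this article}
Section \ref{sec.prelim} collects the results that we quote. Section \ref{sec.distinction} computes the sign character and proves Theorem \ref{thm.intro1}. The summation in that proof follows \cite{Lus,HL,Zha}. What is added is the explicit sign, the non-regular case, and the count of double cosets. Section \ref{sec.functoriality} proves Theorem \ref{thm.intro2}. The main difficulty there is the modulus character produced by the geometric lemma, which we undo by an element of a Weyl group.

\subsection*{Assumptions}
The group $G$ splits over a tame extension. The prime $p$ is odd, is not bad for $G$, and divides neither $|\pi_1(G_\der)|$ nor $|\pi_0(Z(G))|$. These conditions pass to Levi subgroups. In Section \ref{sec.functoriality} the field $F$ has characteristic zero.

\subsection*{Notation and convention}
Let $k$ be the residue field of $F$, $q$ its order, and $k_n$ its extension of degree $n$. For even $n$, let $k_n^1$ be the kernel of the norm to $k_{n/2}$. Let $\Gamma\supset I$ be the absolute Galois group and its inertia subgroup, $F^u$ the maximal unramified extension, and $\Fr$ the Frobenius. We use the usual notation for Moy--Prasad filtrations. For a cyclic group $C$ of even order, $\sgn_C$ is its character of order two.

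We write $g\cdot\theta=\Ad(g)\circ\theta\circ\Ad(g)^{-1}$. The letter $\vt$ usually denotes an element of $G(F)\cdot\theta$; note that $\pi\circ\vt\simeq\pi\circ\theta$. An involution may restrict to the identity on a Levi subgroup $M$. We reduce that case to a non-trivial involution by passing to $M\times\mathbb G_m$, with inversion on the second factor.

For a connected reductive $k$-group $\mathsf L$, put $\sigma(\mathsf L)=(-1)^{\operatorname{rank}_k\mathsf L}$. A Frobenius orbit $O$ of roots is \emph{symmetric} if $O=-O$. For a maximal $k$-torus $\sT\subset\mathsf L$,
\begin{equation}\label{eq.sigma}
\sigma(\mathsf L)\sigma(\sT)=(-1)^{\#\{\text{symmetric orbits of roots of }\sT\text{ in }\mathsf L\}}.
\end{equation}
Indeed, the left side is the parity of the number of positive roots that $\Fr$ makes negative. A symmetric orbit contains an odd number of them, and a pair of opposite asymmetric orbits contains an even number.

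Since $p$ is odd, the following standard fact holds (cf.\ \cite[Proposition 2.12]{HM}).
\begin{itemize}
\item[(F)] Let an involution $\vt$ act compatibly on a pro-$p$ group $U$ and on a homogeneous space $Y$ of $U$ with closed stabilizers. Then $Y^\vt$ is non-empty and is a single $U^\vt$-orbit.
\end{itemize}
In particular, fixed points lift along quotients by $\vt$-stable normal pro-$p$ subgroups.

\section{Preliminaries}\label{sec.prelim}

\subsection{Yu's construction}\label{ss.yu}
A \emph{$G$-datum} is a generic cuspidal datum $\Psi=(\vec G,x,\rho,\vec\phi)$ as in \cite{Yu,HM}. Thus $G^0\subset\dots\subset G^d=G$ is a tame twisted Levi sequence with $Z(G^0)/Z(G)$ anisotropic, and $x$ is a vertex of the reduced building of $G^0$. Each $\phi_i$ is a character of $G^i(F)$, generic of depth $r_i>0$ if $i<d$. Put
\[
K=G^0(F)_x,\quad K_0=G^0(F)_{x,0},\quad K_+=G^0(F)_{x,0+},\quad\phi=\prod\nolimits_i\phi_i|_{G^0(F)},
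\]
and let $\sG$ be the reductive quotient at $x$, so that $\sG(k)=K_0/K_+$. Finally $\rho$ is an irreducible representation of $K/K_+$ that is cuspidal on $\sG(k)$.

Yu attaches to $\Psi$ an irreducible supercuspidal representation $\pi(\Psi)$, compactly induced from an open compact-mod-center subgroup \cite{Yu,Fina}. We use his original normalization, and we extend $\pi(\Psi)$ additively to direct sums of such $\rho$. The construction commutes with isomorphisms of groups, and by \cite[Theorem 4.25]{HM}
\begin{equation}\label{eq.contra}
\pi(\Psi)^\vee\simeq\pi(\vec G,x,\rho^\vee,\vec\phi^{-1}).
\end{equation}

The $k$-vector space
\[
V=\bigoplus_{i<d}\fg^{i+1}(F)_{x,\frac{r_i}2:\frac{r_i}2+}\big/\fg^{i}(F)_{x,\frac{r_i}2:\frac{r_i}2+}
\]
carries a $K$-invariant symplectic form. On the $i$-th summand it is the reduction of $X_i^*([\cdot,\cdot])$, where $X_i^*$ is the generic element representing $\phi_i$.

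We need two further facts. First, a depth-zero character of $G^0(F)$ is trivial on the unipotent elements of $\sG(k)$, because these lift to unipotent radicals of parabolic subgroups. Second, each maximal $k$-torus $\sT$ of $\sG$ lifts to a maximally unramified maximal torus $T$ of $G^0$ whose apartment over $F^u$ contains $x$. The lifts form one $K_+$-orbit, with stabilizer $T(F)_{0+}$; see \cite[\S2]{DeB} and \cite[\S3.4]{Kal19}. Hence, by (F), if an involution $\vt$ stabilizes $G^0$, $x$ and $\sT$, then
\begin{equation}\label{eq.lift}
\text{the $\vt$-stable lifts of $\sT$ form a single non-empty $K_+^\vt$-orbit.}
\end{equation}

\subsection{Kaletha's work}\label{ss.kaletha}
Let $S$ be a tame elliptic maximal torus of $G$, with splitting field $E$, and let $\mu$ be a character of $S(F)$. For a root $\alpha$, let $r_\alpha\geq0$ be the depth of $\mu\circ N_{E/F}\circ\alpha^\vee$. These numbers depend only on $\mu|_{S(F)_{0+}}$. They define a sequence $\vec G$: the roots of $G^0$ are those with $r_\alpha=0$, and the roots of $G^{i+1}$ outside $G^i$ are those with $r_\alpha=r_i$.

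There is a Howe factorization $\mu=\mu_\circ\cdot\phi|_{S(F)}$ \cite[\S3.6]{Kal19}. Here $\mu_\circ$ has depth zero, the $\phi_i$ are as in a $G$-datum, and each $\phi_i$ is trivial on the image of $G^i_\scn(F)$.

Suppose that $S$ is maximally unramified in $G^0$. It then determines a vertex $x$ and an elliptic maximal torus $\sS\subset\sG$, with $\sS(k)=S(F)_0/S(F)_{0+}$. We call $(S,\mu)$ \emph{non-singular} if moreover $\mu_\circ\circ N_{k_n/k}\circ a^\vee\neq1$ for every root $a$ of $\sS$ in $\sG$, where $k_n$ is the field of definition of $a$. This is called $k_F$-non-singular in \cite{Kal21}.

Put $G_S=S(F)K_0$, $\bar G_S=G_S/K_+$ and $\bar S=S(F)/S(F)_{0+}$. The group $\bar S$ acts on $\sG$ through $\sS_\ad(k)$. Each element of $\bar G_S$ is uniquely a commuting product $su$, where $u\in\sG(k)$ is unipotent and $s$ acts on $\sG$ semisimply. Let $C(s)$ be the identity component of the centralizer of $s$ in $\sG$. For a non-singular pair there is a cuspidal representation $\kappa$ of $\bar G_S$ with character
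\begin{equation}\label{eq.character}
\Theta(su)=\frac{\sigma(\sG)\sigma(\sS)}{|C(s)(k)|}\sum_{\substack{y\in\sG(k)\\ y^{-1}sy\in\bar S}}\mu_\circ(y^{-1}sy)\,Q^{C(s)}_{y\sS y^{-1}}(u),
\end{equation}
where $Q$ is the Green function; see \cite[\S3.4]{Kal19} and \cite[\S2]{Kal21}. This also follows from \cite{DL}, applied to the connected group $\sG\rtimes\sS_\ad$ and the character $\mu_\circ\otimes1$ of its torus $\sS\times\sS_\ad$. Define
\[
\pi_{(S,\mu)}=\pi(\vec G,x,\Ind_{G_S}^K\kappa,\vec\phi).
\]
It does not depend on the Howe factorization. By \eqref{eq.contra} and \eqref{eq.character},
\begin{equation}\label{eq.dualpair}
\pi_{(S,\mu)}^\vee\simeq\pi_{(S,\mu^{-1})},\qquad\pi_{(S,\mu)}\circ\vt\simeq\pi_{(\vt(S),\mu\circ\vt)}.
\end{equation}

Fintzen, Kaletha and Spice \cite{FKS} twist $\rho$ by a quadratic character $\epsilon_x$ of $K$, which depends only on $\vec G$, $x$ and the $r_i$. A Kaletha packet is the set of constituents of the representations $\pi_{(S,\mu\epsilon_x)}$, where $(S,\mu)$ runs over the stable class of pairs attached to the parameter \cite[\S4]{Kal21}. These pairs are non-singular. The collection of stable classes that occur is preserved by $\mu\mapsto\mu^{-1}$, by automorphisms of $G$, and by unramified twists. So we have the following property.
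\begin{itemize}
\item[(P)] A Kaletha packet is a union of sets of constituents of representations $\pi_{(S,\mu)}$ with $(S,\mu)$ non-singular. The contragredient, automorphisms of $G$, and unramified twists permute the Kaletha packets.
\end{itemize}

\subsection{The work of Hakim--Murnaghan and Lusztig}
Write $\vt\sim\Psi$ if $\vt(K)=K$ and $\phi$ is trivial on $K_+^\vt$. The next theorem is \cite[Theorem 5.26]{HM}, as corrected in \cite[Proposition 3.9, Theorem 3.10]{HL}; see also \cite[Theorem 2.0.1, Proposition 3.1.1]{Hak}.

\begin{thm}\label{thm.HM}
If $\vt\sim\Psi$, then $\vt$ stabilizes $\vec G$ and $x$ and negates the symplectic form on $V$. After a refactorization of $\Psi$, which changes neither $\pi(\Psi)$ nor $\rho\otimes\phi$ nor $\phi|_{K_+}$, we have $\phi_i\circ\vt=\phi_i^{-1}$ for all $i$. Put $\eta_\vt(h)=\sgn_{k^\times}\det(h\,|\,V^\vt)$ for $h\in K^\vt$. Then
\[
\dim\Hom_{H(F)}(\pi(\Psi),\mathbf 1)=\sum_{\substack{g\in K\bs G(F)/H(F)\\ \vt=g\cdot\theta\sim\Psi}}\dim\Hom_{K^\vt}(\rho\otimes\phi,\eta_\vt).
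\]
\end{thm}

In the references the sum is over $K$-orbits of involutions, each weighted by an index. That index is the number of double cosets giving the orbit.

We also use \cite[Theorem 3.4]{Lus}. Let $\mathsf L$ be a connected reductive $k$-group, $\vt$ a $k$-automorphism with $\vt^2=1$, and $\sT$ a maximal $k$-torus. Write $\sT_c=c\sT c^{-1}$. Then
\begin{equation}\label{eq.green}
\sum_{\substack{u\in\mathsf L(k)^\vt\\ \text{unipotent}}}Q^{\mathsf L}_\sT(u)=\frac{\sigma(\sT)}{|\sT(k)|}\sum_{\substack{c\in\mathsf L(k)\\ \vt(\sT_c)=\sT_c}}\sigma\big(Z_{\mathsf L}(\sT_c^{\vt,\circ})\big).
\end{equation}

\subsection{The geometric lemma}
Let $I_P$ denote normalized parabolic induction. The following is \cite[Theorem 4.2]{Off}, in characteristic zero.

\begin{thm}\label{thm.offen}
Let $P=MN$ be a parabolic subgroup, and let $\tau$ be a smooth representation of $M(F)$ such that $I_P\tau$ is $H$-distinguished. Then some $\vt\in G(F)\cdot\theta$ stabilizes a maximal split torus of $M$ and has the following property. Put $M_1=M\cap\vt(M)$, and let $\fu$ be the Lie algebra of $(M\cap\vt(N))N$. The normalized Jacquet module of $\tau$ along $M\cap\vt(P)$ has a non-zero linear form that transforms under $M_1^\vt(F)$ by
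\[
\delta(m)=|\det(m\,|\,\fu\cap\fg^\vt)|\cdot|\det(m\,|\,\fu)|^{-1/2}.
\]
\end{thm}

\section{Distinction}\label{sec.distinction}

\subsection{Main results}

\subsubsection{The character $\epsilon_\vt$}\label{ss.character}
Fix a $G$-datum $\Psi$. Let $T$ be a lift of a maximal $k$-torus $\sT\subset\sG$ as in Section \ref{ss.yu}, not necessarily elliptic, and put $T_x=T(F)\cap K$. Let $a$ be an $I$-orbit of roots of $T$ in $G$. For $t\in T_x$ and $\alpha\in a$, the element $\alpha(t)$ is a unit. Its reduction $\bar a(t)\in\bar k^\times$ does not depend on $\alpha$. The orbit $a$ contributes either zero or a line to each graded piece $\fg(F^u)_{x,r:r+}$.

Let $\Phi_0$ be the set of orbits that contribute to $\fg^0(F^u)_{x,0:0+}$; it is the root system of $(\sG,\sT)$. Let $\Phi_+$ be the set of orbits that contribute to $V\otimes\bar k$. Put $\Phi=\Phi_0\sqcup\Phi_+$. When $\Psi$ comes from a pair $(S,\mu)$ and $T=S$, an orbit lies in $\Phi$ exactly when it contributes at depth $r_\alpha/2$.

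The symplectic form pairs the line of $a\in\Phi_+$ with the line of $-a$ and with no other line. So $\Phi=-\Phi$, and $a\neq-a$ for all $a\in\Phi$. If $a$ lies in a Frobenius orbit $O\subset\Phi$ of length $n$, then $\bar a(t)\in k_n^\times$. If $O$ is symmetric, then $n$ is even and $\bar a(t)\in k_n^1$. Choose one $a$ in each $O$ and define a character of $T_x$ by
\[
\epsilon^\sharp(t)=\prod_{\substack{\{O,-O\},\ O\subset\Phi_+\\ O\text{ asymmetric}}}\sgn_{k_n^\times}(\bar a(t))\prod_{\substack{O\subset\Phi_+\\ O\text{ symmetric}}}\sgn_{k_n^1}(\bar a(t)).
\]
This is the sign character of DeBacker and Spice \cite{DS}, denoted $\epsilon_{\sharp,x}$ in \cite{FKS}. It is invariant under every $F$-automorphism of $T$ that preserves $T_x$ and $\Phi_+$.

Suppose $\vt(T)=T$ and $t\in T_x^\vt$. If $\vt a=-a$, then $\bar a(t)=\pm1$. Put
\[
\zeta^0_\vt(t)=\prod_{\substack{O\subset\Phi_0\\ \vt a=-a}}\bar a(t),\qquad
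\zeta^+_\vt(t)=\prod_{\substack{O\subset\Phi_+\\ \vt a=-a}}\bar a(t),\qquad
\epsilon_\vt=\epsilon^\sharp\zeta_\vt^0\zeta_\vt^+ .
\]
In $\zeta_\vt^0$ and $\zeta_\vt^+$ the asymmetric orbits cancel in pairs, so only the symmetric ones matter.

\begin{prop}\label{prop.sign}
Suppose that $\vt\sim\Psi$ and $\vt(T)=T$. Put $\sC=Z_\sG(\sT^{\vt,\circ})$. For $t\in T_x^\vt$ we have
\[
\sigma(\sC)\,\sigma(\sC\cap C(t))=\zeta^0_\vt(t),\qquad\eta_\vt(t)=\epsilon^\sharp(t)\,\zeta^+_\vt(t).
\]
Each of $\epsilon^\sharp$, $\zeta_\vt^0$ and $\zeta_\vt^+$ is trivial on $t\vt(t)$ for every $t\in T_x$.
\end{prop}

The two left sides are the characters $\varepsilon_S$ and $\eta_S$ of \cite{Zha}. Over finite fields the first identity is due to Hakim \cite{Hak}.

\begin{proof}
The roots of $\sC$ are the $a\in\Phi_0$ with $\vt a=-a$. The roots of $\sC\cap C(t)$ are those among them with $\bar a(t)=1$. So the first identity follows from \eqref{eq.sigma}.

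For the second, write $V=\bigoplus_OV_O$, where $V_O$ is a $k_n$-line on which $t$ acts by $\bar a(t)$. Then $\sgn_{k^\times}\det(t\,|\,V_O)=\sgn_{k_n^\times}(\bar a(t))$. Since $\vt$ negates the form, its fixed space in any $\vt$-stable non-degenerate subspace is Lagrangian.

Consider first the sum of the $V_O$ with $O$ asymmetric. Let $\Lambda$ and $\Lambda'$ be two $t$-stable Lagrangians in it. The quotients $\Lambda/(\Lambda\cap\Lambda')$ and $\Lambda'/(\Lambda\cap\Lambda')$ are dual to each other. Hence
\[
\det(t\,|\,\Lambda)\det(t\,|\,\Lambda')=\det(t\,|\,\Lambda\cap\Lambda')^2 .
\]
Take for $\Lambda$ the $\vt$-fixed space, and for $\Lambda'$ the sum of one $V_O$ from each pair $\{O,-O\}$. This shows that the asymmetric orbits contribute equally to $\eta_\vt$ and to $\epsilon^\sharp$.

Let $O$ be symmetric with $\vt O\neq O$. Then $(V_O\oplus V_{\vt O})^\vt\simeq V_O$, and $t$ has determinant $N_{k_n/k}(\bar a(t))=1$ on it. The factors of $\epsilon^\sharp(t)$ indexed by $O$ and $\vt O$ are equal, so they cancel.

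Let $O$ be symmetric with $\vt O=O$. As $\vt$ commutes with $\Fr$, it acts on $O$ by an element of order at most two in $\mathbb Z/n$. So $\vt a=\pm a$. If $\vt a=a$, then $\vt$ acts by the same sign on all the lines of $V_O\otimes\bar k$, and cannot negate the form. Hence $\vt a=-a$, and $t$ acts on $V_O$ by a scalar $z=\pm1$. Put $Q=q^{n/2}$. The space $V_O^\vt$ has dimension $n/2$, so it contributes $z^{(Q-1)/2}$ to $\eta_\vt(t)$. The contribution of $O$ to $\epsilon^\sharp(t)$ is $z^{(Q+1)/2}$. The ratio is $z$, which proves the second identity.

Finally, $\vt$ preserves $\Phi_+$, so $\epsilon^\sharp(t\vt(t))=\epsilon^\sharp(t)^2=1$. If $\vt a=-a$, then $\bar a(t\vt(t))=1$.
\end{proof}

\subsubsection{Symmetric pairs}
Let $(S,\mu)$ be a non-singular pair, and let $\Psi$ come from a Howe factorization. Since $S$ is elliptic, $S(F)\subset K$.

\begin{defn}
The pair $(S,\mu)$ is \emph{$\vt$-symmetric} if $\vt(S)=S$ and $\mu|_{S^\vt(F)}=\epsilon_\vt$.
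\end{defn}

\begin{lem}\label{lem.symmetric}
If $(S,\mu)$ is $\vt$-symmetric, then $\vt\sim\Psi$ and $\mu\circ\vt=\mu^{-1}$. Moreover $\vt$ fixes no element of $\Phi_0$.
\end{lem}

\begin{proof}
Since $\epsilon_\vt$ is quadratic, $\mu$ is trivial on the pro-$p$ group $S(F)_{0+}^\vt$. So $\mu\circ\vt=\mu^{-1}$ on $S(F)_{0+}$, and $r_{\vt\alpha}=r_\alpha$. Thus $\vt$ stabilizes $\vec G$, $x$ and $K$.

The character $\phi\cdot(\phi\circ\vt)$ is trivial on $S(F)_{0+}$ and on the image of $G^0_\scn(F)$. These two groups generate a group containing $K_+$, because $p\nmid|\pi_1(G^0_\der)|$ \cite[\S3.5]{Kal19}. So $\phi^2$ is trivial on the pro-$p$ group $K_+^\vt$, and hence so is $\phi$. This proves $\vt\sim\Psi$. Proposition \ref{prop.sign} now gives $\mu(s\vt(s))=1$ for all $s\in S(F)$.

Suppose that $\vt$ fixes $a\in\Phi_0$, and let $k_n$ be the field of definition of $a$. The coroot $a^\vee$ lifts to a cocharacter of $S$ that lies in the coroot lattice of $G^0$ and is fixed by $I$ and $\vt$. For $z\in k_n^\times$ with Teichm\"uller lift $\dot z$, put
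\[
t=\prod_{i=0}^{n-1}\Fr^i(a^\vee(\dot z))\in S^\vt(F).
\]
Then $\phi(t)=1$, since $t$ comes from $G^0_\scn(F)$. A root $b\in\Phi_0$ with $\vt b=-b$ is orthogonal to every $\Fr^ia^\vee$, so $\zeta_\vt^0(t)=1$.

The determinant of $\Fr^ia^\vee$ on $V^\vt\otimes\bar k$ is a character $z\mapsto z^c$ of $\mathbb G_m$. The integer $c$ does not depend on $i$, because $V^\vt$ is defined over $k$. But $\sum_i\Fr^ia^\vee=0$, as $S$ is elliptic. So $c=0$ and $\eta_\vt(t)=1$. Therefore $\mu_\circ(t)=\mu(t)=\zeta_\vt^0(t)\eta_\vt(t)=1$ for all $z$. This contradicts non-singularity.
\end{proof}

\subsubsection{Statement of the main theorem}

\begin{thm}\label{thm.main}
For every non-singular pair $(S,\mu)$,
\[
\dim\Hom_{H(F)}(\pi_{(S,\mu)},\mathbf 1)=\#\{g\in S(F)\bs G(F)/H(F): (S,\mu)\text{ is }(g\cdot\theta)\text{-symmetric}\}.
\]
\end{thm}

\begin{cor}\label{cor.dual}
If $\pi_{(S,\mu)}$ is $H$-distinguished, then $\pi_{(S,\mu)}^\vee\simeq\pi_{(S,\mu)}\circ\theta$.
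\end{cor}

\begin{proof}
The pair is $\vt$-symmetric for some $\vt\in G(F)\cdot\theta$. Apply Lemma \ref{lem.symmetric} and \eqref{eq.dualpair}.
\end{proof}

\subsubsection{An example}
Let $E$ and $E'$ be the two ramified quadratic extensions of $F$. Let $G=\operatorname{Res}_{E/F}\GL_2$ with its Galois involution $\theta$. Let $S$ be a $\theta$-stable maximal torus with $S(F)=(EE')^\times$ and $S^\theta(F)=E'^\times$, and let $\mu$ have depth zero. Then $\Phi=\Phi_0=\{\pm a\}$ is one Frobenius orbit, and $\theta a=-a$. A uniformizer $s\in E'$ with $s^2\in F$ has $\bar a(s)=-1$. So $\epsilon_\theta$ is the unramified quadratic character of $E'^\times$, although $S^\theta$ is connected.

Thus the assertion in \cite[\S3.1]{Zha} that $\varepsilon_S$ is trivial on $S^{\theta,\circ}(F)$ has to be weakened to triviality on norms. We do not use that assertion, and the criterion of \cite{Zha} is unaffected.

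\subsection{Proof of the main theorem}

\subsubsection{Distinction of $\kappa$}
Fix $\vt\sim\Psi$. Put $D=G_S\cap K^\vt$ and
\[
m_\vt=\dim\Hom_D(\kappa\otimes\phi,\eta_\vt).
\]
For $y\in G_S$ write $(S_y,\mu_y)=(ySy^{-1},\mu\circ\Ad(y)^{-1})$.

\begin{prop}\label{prop.kappa}
The number $m_\vt$ equals the number of $D$-orbits on the set of $y\in G_S/S(F)$ such that $(S_y,\mu_y)$ is $\vt$-symmetric.
\end{prop}

\begin{proof}
Let $Z_0$ be the central subgroup of $G(F)$ formed by the values at a fixed uniformizer of the $F$-rational central cocharacters. If $\mu$ is non-trivial on $Z_0^\vt$, both numbers are zero. So assume it is trivial there. The group $\Delta=D/Z_0^\vt K_+^\vt$ is finite, since it embeds in $\bar G_S/Z_0$. Put $\chi=\phi\eta_\vt$. Then $m_\vt$ is the average of $\Theta\chi$ over $\Delta$.

By (F), the image $\bar D$ of $D$ in $\bar G_S$ consists of all elements of $\bar G_S$ fixed by $\vt$. If $su\in\bar D$, then $s$ and $u$ lie in $\bar D$. For given $s$, the element $u$ runs over the unipotent elements of $C(s)(k)^\vt$.

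We have $\chi(u)=1$ for such $u$. Indeed $\phi\cdot(\phi\circ\vt)$ has depth zero by Theorem \ref{thm.HM}, so it is trivial on $u$. Its restriction to $D$ is $\chi^2$, and $u$ has odd order.

Write $\sS_y=y\sS y^{-1}$, and put $\sC_y=Z_\sG(\sS_y^{\vt,\circ})$ when $\sS_y$ is $\vt$-stable. Insert \eqref{eq.character} and apply \eqref{eq.green} to $\mathsf L=C(s)$. This gives
\[
m_\vt=\frac{\sigma(\sG)}{|\Delta|\,|\sS(k)|}\sum_s\frac{\chi(s)}{|C(s)(k)|}\sum_{\substack{y\in\sG(k)\\ y^{-1}sy\in\bar S}}\mu_\circ(y^{-1}sy)\sum_{\substack{c\in C(s)(k)\\ \vt(\sS_{cy})=\sS_{cy}}}\sigma(\sC_{cy}\cap C(s)),
\]
where $s$ runs over the semisimple elements of $\Delta$. Replace $cy$ by $y$ and exchange the sums. The group $\Delta$ acts on $\sG(k)/\sS(k)=\bar G_S/\bar S$. The stabilizer $\Delta_y$ of $y$ is the image of $\bar D\cap y\bar Sy^{-1}$. We obtain
\begin{equation}\label{eq.sum}
m_\vt=\frac{\sigma(\sG)}{|\Delta|}\sum_{\substack{y\in\sG(k)/\sS(k)\\ \vt(\sS_y)=\sS_y}}\ \sum_{s\in\Delta_y}\mu_\circ(y^{-1}sy)\,\chi(s)\,\sigma(\sC_y\cap C(s)).
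\end{equation}

The fiber of $G_S/S(F)\to\bar G_S/\bar S$ over $y$ is the set of lifts of $\sS_y$. By \eqref{eq.lift} we may lift each $y$ in \eqref{eq.sum} so that $S_y$ is $\vt$-stable, and the lift is unique up to $K_+^\vt$. By (F), $\Delta_y$ is the image of $S_y^\vt(F)$. By Proposition \ref{prop.sign}, the summand in \eqref{eq.sum} is $\sigma(\sC_y)\mu_y(s)\epsilon_\vt(s)$. So the inner sum is $\sigma(\sC_y)|\Delta_y|$ if $(S_y,\mu_y)$ is $\vt$-symmetric, and zero otherwise.

In the symmetric case $\sigma(\sG)\sigma(\sC_y)=1$. To see this, note that by \eqref{eq.sigma} this sign is the parity of the number of symmetric orbits in $\Phi_0$ on which $\vt a\neq-a$. On a $\vt$-stable symmetric orbit $\vt a=\pm a$, and $\vt a=a$ is excluded by Lemma \ref{lem.symmetric}. So $\vt$ permutes the orbits in question without fixed points, and their number is even.

Therefore $m_\vt=\sum_y|\Delta_y|/|\Delta|$, summed over the $y$ that give symmetric pairs. This is the number of $\Delta$-orbits of such $y$. By the uniqueness of lifts, it is the number of $D$-orbits in the statement.
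\end{proof}

\subsubsection{Proof of Theorem \ref{thm.main}}
Let $\mathcal I=\{g\in G(F):g\cdot\theta\sim\Psi\}$. Theorem \ref{thm.HM} and Mackey's formula for $\Ind_{G_S}^K\kappa$ give
\[
\dim\Hom_{H(F)}(\pi_{(S,\mu)},\mathbf 1)=\sum_{g\in G_S\bs\mathcal I/H(F)}m_{g\cdot\theta}.
\]
Fix $g\in\mathcal I$ and put $\vt=g\cdot\theta$. The map $y\mapsto y^{-1}g$ induces a bijection
\[
D\bs G_S/S(F)\longrightarrow S(F)\bs G_SgH(F)/H(F).
\]
The pair $(S_y,\mu_y)$ is $\vt$-symmetric if and only if $(S,\mu)$ is $(y^{-1}g\cdot\theta)$-symmetric. By Proposition \ref{prop.kappa}, the sum therefore counts those double cosets of the theorem that lie in $\mathcal I$. By Lemma \ref{lem.symmetric}, all of them lie in $\mathcal I$. \qed

\section{Functoriality}\label{sec.functoriality}

From now on $F$ has characteristic zero.

\subsection{Cuspidal supports}
Let $M$ be a Levi subgroup of a parabolic subgroup $P=MN$, and let $(S,\mu)$ be a non-singular pair for $M$. We say that an irreducible representation of $G(F)$ is \emph{supported on} $(S,\mu)$ if it is a subquotient of $I_P\pi_{(S,\mu)}$. This depends only on the $G(F)$-conjugacy class of $(S,\mu)$. Note that $M$ is the centralizer of the maximal split subtorus $A_S$ of $S$.

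\begin{thm}\label{thm.support}
Let $\pi$ be an irreducible $H$-distinguished representation supported on $(S,\mu)$. Then $\pi^\vee$ and $\pi\circ\theta$ are both supported on $(S,\mu^{-1})$.
\end{thm}

We need three lemmas.

\begin{lem}\label{lem.reduce}
Let $\tau$ be a tame supercuspidal representation of $M(F)$ such that $I_P\tau$ is $H$-distinguished. Then there are $\vt\in G(F)\cdot\theta$ stabilizing $M$ and a positive unramified character $\delta'$ of $M(F)$ such that $\tau\otimes\delta'^{-1}$ is $M^\vt$-distinguished. On every compact-mod-center subgroup of $M^\vt(F)$, the character $\delta'$ agrees with
\[
\delta(m)=|\det(m\,|\,\fn\cap\fg^\vt)|\cdot|\det(m\,|\,\fn)|^{-1/2}.
\]
These assertions remain true if $\vt$ is replaced by an $M(F)$-conjugate.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm.offen}. Since $\tau$ is supercuspidal, $M\cap\vt(N)$ is trivial. So $\vt(M)=M$ and $\Hom_{M^\vt(F)}(\tau,\delta)\neq0$. Let $A_M$ be the split center of $M$. Choose a positive unramified $\delta'$ that agrees with $\delta$ on $A_M(F)^\vt$. The positive character $\delta/\delta'$ is then trivial on the compact-mod-center subgroups of $M^\vt(F)$.

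The representation $\tau$ is compactly induced from an open compact-mod-center subgroup. So Mackey's decomposition of $\Hom_{M^\vt(F)}(\tau,\delta)$ involves $\delta$ only through its restrictions to such subgroups, and we may replace $\delta$ by $\delta'$. The last assertion holds because $M(F)$ normalizes $N$ and $\delta'$.
\end{proof}

The proof of the next lemma is modeled on Cayley transforms for real groups.

\begin{lem}\label{lem.cayley}
Let $R$ be a reduced root system with positive roots $R^+$. Let $e:R\to\{\pm1\}$ satisfy $e(-\alpha)=e(\alpha)$, and $e(\alpha+\beta)=e(\alpha)e(\beta)$ whenever $\alpha+\beta\in R$. Then $\nu=\frac12\sum_{\alpha\in R^+}e(\alpha)\alpha$ is conjugate to $-\nu$ under the Weyl group.
\end{lem}

\begin{proof}
We use induction on the rank. If $e=1$, the longest element of the Weyl group negates $\nu$. Otherwise choose a simple root $\alpha$ with $e(\alpha)=-1$, and let $R'=R\cap\alpha^\perp$.

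The set $R^+\setminus\{\alpha\}$ is a union of $\alpha$-strings. Along a string the sign $e$ alternates, and the orthogonal projection to $\alpha^\perp$ is constant. A string of even length therefore contributes nothing to the projection of $2\nu$. A string of odd length has a middle element $\beta\in R'$, and contributes $c(\beta)e(\beta)\beta$. Here $c(\beta)=1$ if the length is one, and $c(\beta)=-1$ if it is three.

In the complex Lie algebra with root system $R$, the standard representative of $s_\alpha$ acts on the root space of $\beta\in R'$ by $c(\beta)$. It is an automorphism, so $ce$ satisfies the hypothesis of the lemma on $R'$. Thus $\nu\in\nu'+\mathbb R\alpha$, where $\nu'$ is attached to $(R',R'\cap R^+,ce)$. By induction, some $w'$ in the Weyl group of $R'$ negates $\nu'$. Then $s_\alpha w'$ negates $\nu$.
\end{proof}

\begin{lem}\label{lem.relative}
Let $L$ be a connected reductive $F$-group with a minimal parabolic subgroup $L_0U$, and let $S\subset L_0$ be a maximal $F$-torus. Let $t\in L_\ad(F)$ lie in the image of $S$ and satisfy $t^2=1$. Then the $\Gamma$-invariant element $\nu=\frac12\sum_{\alpha\in R(S,U)}\alpha(t)\alpha$, viewed in $X^*(A_S)\otimes\mathbb R$, is conjugate to $-\nu$ under the relative Weyl group.
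\end{lem}

\begin{proof}
We have $\nu=\frac12\sum_b\tr(t\,|\,\mathfrak l_b)\,b$, where $b$ runs over the positive relative roots. We may assume that $L$ is adjoint and $F$-simple. Restriction of scalars only rescales $\nu$, so we may assume that $L$ is absolutely simple.

If the relative Weyl group contains $-1$, there is nothing to prove. Otherwise the relative root system has type $A_n$ with $n\geq2$, $D_{2m+1}$, or $E_6$. By the classification over $p$-adic fields \cite{Tit}, $L$ is then split or is $\mathrm{PGL}_{n+1}(B)$ for a central division algebra $B$. The split case is Lemma \ref{lem.cayley}.

In the other case, $t$ is represented by $(t_0,\dots,t_n)$ with $t_i\in B^\times$ and $t_i^2=c$, for one $c\in F^\times$. The trace of $t$ on the $(i,j)$ root space is $\operatorname{Trd}(t_i)\operatorname{Trd}(t_j^{-1})$. If $c$ is not a square, all these traces vanish and $\nu=0$. If $c$ is a square, we may take $c=1$, and then each $t_i$ is $\pm1$. So $\nu$ is a multiple of a vector covered by Lemma \ref{lem.cayley}.
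\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.support}]
The assertion for $\pi^\vee$ follows from \eqref{eq.dualpair}. For $\pi\circ\theta$, choose $P$ so that $\pi$ is a quotient of $I_P\tau$, where $\tau$ is a constituent of $\pi_{(S,\mu)}$.

\smallskip
\emph{Step 1: the modulus character.} Apply Lemma \ref{lem.reduce}, and then Theorem \ref{thm.main} to $M$. We obtain $\vt\in G(F)\cdot\theta$ stabilizing $M$ such that $(S,\mu\delta'^{-1})$ is $\vt$-symmetric. So
\[
\mu|_{S^\vt(F)}=\epsilon_\vt\,\delta|_{S^\vt(F)},
\]
where $\Phi$ and $\epsilon_\vt$ are taken with respect to $M$.

Call a root $\alpha$ of $S$ in $G$ \emph{imaginary} if $\vt\alpha=\alpha$. In that case $\vt$ acts on $\fg_\alpha$ by a sign $e(\alpha)$. We compute $\delta$ on $S^\vt(F)$ by sorting the roots $\alpha$ in $\fn$.
\begin{itemize}
\item Those with $-\vt\alpha$ in $\fn$ are permuted by $\alpha\mapsto-\vt\alpha$, so together they contribute $1$.
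\item A pair $\alpha\neq\vt\alpha$ of roots in $\fn$ contributes $|\alpha|\cdot|\alpha|^{-1}=1$.
\item An imaginary root contributes $|\alpha|^{e(\alpha)/2}$.
\end{itemize}
Hence $\delta=|\nu|$ on $S^\vt(F)$, where $\nu=\frac12\sum e(\alpha)\alpha$ is summed over the imaginary roots in $\fn$. The element $\nu$ is fixed by $\Gamma$ and by $\vt$.

Write $\mu=\mu_0|\nu|$. Then $(S,\mu_0)$ is non-singular and $\vt$-symmetric. By Lemma \ref{lem.symmetric},
\[
\mu\circ\vt=\mu_0^{-1}|\nu|,\qquad\mu^{-1}=\mu_0^{-1}|\nu|^{-1}.
\]
Now $\pi\circ\theta$ is supported on $(S,\mu\circ\vt)$. So it suffices to find an element of $G(F)$ that normalizes $S$, fixes $\mu_0$, and negates $\nu$.

\smallskip
\emph{Step 2: negating $\nu$.} Let $L$ be the centralizer of the torus $\{s\vt(s)^{-1}:s\in S\}$. Its roots are the imaginary roots. On $L_\ad$ the involution $\vt$ fixes a maximal torus pointwise, so it is conjugation by an element $t$ as in Lemma \ref{lem.relative}, with $\alpha(t)=e(\alpha)$.

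An imaginary root $\alpha$ of $M$ has $r_\alpha=0$, because $\mu$ is trivial on $S(F)_{0+}^\vt$. So $L\cap M$ lies in the first twisted Levi subgroup of the datum of $(S,\mu)$. Hence $S$ is elliptic and maximally unramified in $L\cap M$. By Lemma \ref{lem.symmetric}, no orbit in $\Phi_0$ consists of imaginary roots. So the reductive quotient of $L\cap M$ at the vertex attached to $S$ is a torus. That vertex is then also a chamber, and $L\cap M$ is anisotropic modulo its center.

It follows that $L\cap P$ is a minimal parabolic subgroup of $L$, that $A_S$ is a maximal split torus of $L$, and that $S$ is maximally unramified in $L$. In this situation $N_L(S)(F)/S(F)_0$ is the Iwahori--Weyl group of $L(F)$ \cite{Ric}. It contains the affine Weyl group, which is generated by elements of order two and maps onto the relative Weyl group. By Lemma \ref{lem.relative}, some product of involutions in $N_L(S)(F)/S(F)$ therefore negates $\nu$. It remains to prove that each such involution $w$ fixes $\mu_0$.

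\smallskip
\emph{Step 3: invariance of $\mu_0$.} On $S$, the element $w$ is a product of reflections in imaginary roots. So it commutes with $\vt$, and $w\beta-\beta$ is fixed by $\vt$ for all $\beta\in X^*(S)$. For $s\in S(F)$ put $u=w(s)s^{-1}$. Then $u\in S^\vt(F)$ and $\mu_0(u)=\epsilon_\vt(u)$. We must show that this value is $1$.

If $s\in S(F)_{0+}$, the value is $1$ because $\epsilon_\vt$ is quadratic. So $w$ preserves the numbers $r_\alpha$. A representative of $w$ normalizes $S$ and $M$, and therefore fixes the point attached to $S$ in the reduced building of $M$. Hence $w$ preserves $\Phi_0$ and $\Phi_+$. In particular $\epsilon^\sharp(u)=1$ for every $s\in S(F)$.

The remaining factor of $\epsilon_\vt(u)$ is $\prod_O\bar a(u)$, over the symmetric orbits $O\subset\Phi$ with $\vt a=-a$. These orbits are permuted by $w$. If $wO\neq O$, then $O$ and $wO$ together contribute $\bar a(u\,w(u))=1$. If $wO=O$, then $wa=\pm a$. When $wa=a$ we have $\bar a(u)=1$.

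We show that $wa=-a$ cannot occur. In that case $-w$ and $-\vt$ both permute the $I$-orbit $a$, have order at most two, and commute with $I$. As $S$ is tame, $I$ acts on $a$ transitively through a cyclic group. So at most one non-trivial involution of $a$ commutes with $I$. For $\beta\in a$, one of the following must therefore hold.
\begin{itemize}
\item $\vt\beta=-\beta$. Then $\beta$ is orthogonal to all imaginary roots, so $w\beta=\beta$.
\item $w\beta=-\beta$. Then $2\beta=\beta-w\beta$ is fixed by $\vt$, so $\vt\beta=\beta$.
\item $w\beta=\vt\beta$. Then $w\beta-\beta$ is both fixed and negated by $\vt$, so $w\beta=\beta$.
\end{itemize}
Each case gives $a=-a$, which is impossible in $\Phi$. Hence $\mu_0(u)=1$.
\end{proof}

\subsection{Langlands data}
Let $Y$ be a real cocharacter of a split torus of $H$, and let $\fg_{Y>0}$ be the sum of its positive weight spaces. Consider the condition
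\begin{itemize}
\item[(T)] $\tr(\theta\circ Y\,|\,\fg_{Y>0})\leq0$ for all such $Y$.
\end{itemize}
It says that the sum of the positive weights of $Y$ on $\fh$ is at most the corresponding sum on $\fg/\fh$. This inequality is familiar from temperedness criteria \cite{GO,BK}. It is unchanged when $\theta$ is replaced by a $G(F)$-conjugate.

For a Galois involution the trace is zero. More generally, let $\theta$ be quasi-split. A generic element of $\fg/\fh$ is then regular semisimple, so it has abelian stabilizer in $\fh$. For a reductive subalgebra of a complex semisimple Lie algebra, abelian generic stabilizer implies the inequality \cite[Theorem 1.5]{BK}. So (T) holds for every quasi-split $\theta$.

Write $J(P,\tau,\lambda)$ for the Langlands quotient of $I_P(\tau\otimes|\lambda|)$. Here $\tau$ is an irreducible tempered representation of $M(F)$, and $\lambda\in X^*(M)^\Gamma\otimes\mathbb R$ is strictly dominant for $P$. The next theorem needs no hypothesis on $p$ or on the ramification of $G$. For the Galois involution of $\GL_n$, compare \cite{Gur}.

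\begin{thm}\label{thm.langlands}
Assume \textup{(T)}, and let $\pi=J(P,\tau,\lambda)$ be $H$-distinguished. Then there is $\vt\in G(F)\cdot\theta$ such that $\vt(M)=M$, $\vt\lambda=-\lambda$, and $\tau$ is $M^\vt$-distinguished. With $\bar P$ the opposite parabolic subgroup,
\[
\pi^\vee=J(\bar P,\tau^\vee,-\lambda),\qquad\pi\circ\theta\simeq J(\bar P,\tau\circ\vt,-\lambda).
\]
\end{thm}

\begin{proof}
The representation $I_P(\tau\otimes|\lambda|)$ is distinguished. Let $\vt$, $M_1$, $\fu$ and $\delta$ be given by Theorem \ref{thm.offen}, and let $A_0\subset M$ be a $\vt$-stable maximal split torus. Identify $X^*(A_0)\otimes\mathbb R$ with its dual by an inner product invariant under $\vt$ and the Weyl group. Put $Y=\lambda+\vt\lambda$. It is a $\vt$-fixed real cocharacter of the split center of $M_1$.

Some irreducible subquotient of the Jacquet module has a non-zero $\delta$-equivariant form. By Casselman's criterion, the real part of its central exponent is $\lambda+\xi$, where $\xi$ is a non-negative combination of restrictions of roots in $M\cap\vt(N)$. So $\langle\xi,\lambda\rangle=0$ and $\langle\xi,\vt\lambda\rangle\geq0$. Comparing this exponent with $\delta$ along $Y$ gives
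\begin{equation}\label{eq.ineq}
\tfrac12|Y|^2\leq\langle\lambda+\xi,Y\rangle=\tr(Y\,|\,\fu\cap\fg^\vt)-\tfrac12\tr(Y\,|\,\fu).
\end{equation}

Label each relative root $b$ by $(c,c')=(\langle b,\lambda\rangle,\langle b,\vt\lambda\rangle)$. Then $Y$ acts on $\fg_b$ by $c+c'$, and $\vt$ exchanges $c$ and $c'$. The space $\fu'=\fu\cap\vt(\fu)$ is the sum of the root spaces with $c,c'\geq0$ not both zero. The other roots in $\fu$ have $c>0>c'$. They are permuted by $b\mapsto-\vt b$, which negates $c+c'$, so they contribute zero to $\tr(Y\,|\,\fu)$. The right side of \eqref{eq.ineq} is therefore $\frac12\tr(\vt\circ Y\,|\,\fu')$.

The root spaces in $\fg_{Y>0}$ outside $\fu'$ have $c\neq c'$, so $\vt$ fixes none of them. Hence the right side equals $\frac12\tr(\vt\circ Y\,|\,\fg_{Y>0})$, which is at most zero by (T). So $Y=0$.

Thus $\vt\lambda=-\lambda$, $\vt(M)=M=M_1$ and $\vt(P)=\bar P$. The characters $\delta$ and $|\lambda|$ are then trivial on $M^\vt(F)$, so $\tau$ is $M^\vt$-distinguished. The formula for $\pi^\vee$ is standard, and the one for $\pi\circ\vt$ follows by transport of structure.
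\end{proof}

\subsection{Singular supercuspidal representations}
The irreducible representations of $\sG(k)$ are partitioned into geometric Lusztig series, indexed by geometric conjugacy classes of pairs $(\sT,\lambda)$ \cite{DL}. The next proposition extends the necessary condition of \cite[Theorem 3.5]{Lus} to the twisted setting of Theorem \ref{thm.HM}.

\begin{prop}\label{prop.series}
Let $\tau$ be any $H$-distinguished tame supercuspidal representation. Then $\tau^\vee$ and $\tau\circ\theta$ arise from data $(\vec G,x,\rho_1,\vec\phi')$ and $(\vec G,x,\rho_2,\vec\phi')$ with the same $\vec G$, $x$ and $\vec\phi'$. Moreover the restrictions of $\rho_1$ and $\rho_2$ to $\sG(k)$ have constituents in the same geometric series.
\end{prop}

\begin{proof}
By Theorem \ref{thm.HM} we may write $\tau=\pi(\Psi)$, and choose $\vt\sim\Psi$, so that $\phi_i\circ\vt=\phi_i^{-1}$ and $\Hom_{K^\vt}(\rho\otimes\phi,\eta_\vt)\neq0$. Take $\vec\phi'=\vec\phi^{-1}$, $\rho_1=\rho^\vee$ and $\rho_2=\rho\circ\vt$.

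The character $\chi=\phi\eta_\vt$ of $K^\vt$ is quadratic. By (F) it gives a character of $\sG(k)^\vt$, which occurs in some irreducible constituent of $\rho|_{\sG(k)}$. Let $\mathcal E$ be the geometric series of that constituent. It suffices to prove that $\mathcal E^\vee=\mathcal E\circ\vt$.

The character $\sum_{\rho'\in\mathcal E}(\dim\rho')\rho'$ contains $\chi$ with positive multiplicity. It is a linear combination of the Deligne--Lusztig characters $R_\sT(\lambda)$ belonging to $\mathcal E$ \cite[6.3 and 7.5]{DL}. So one of these has non-zero pairing with $\chi$ on $\sG(k)^\vt$.

The derivation of \eqref{eq.sum} applies verbatim to $\sG(k)$ and $(\sT,\lambda)$; the result is \cite[Theorem 3.11]{HL}. So, after conjugation, $\sT$ is $\vt$-stable and the corresponding inner sum is non-zero. Choose a $\vt$-stable lift $T$ of $\sT$. By Proposition \ref{prop.sign}, the non-vanishing means that $\lambda\phi\epsilon_\vt$ is trivial on $T(F)_0^\vt$. Both $\phi$ and $\epsilon_\vt$ are trivial on the norms $t\vt(t)$. Hence $\lambda\circ\vt=\lambda^{-1}$, and $\mathcal E^\vee=\mathcal E\circ\vt$.
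\end{proof}

Assume now that $p$ does not divide the order of the Weyl group. Then every supercuspidal representation of a Levi subgroup is tame \cite{Finb}. We use the theorem of Cotner and Feng \cite[Theorem 1.1.1]{CFb}, with the construction of \cite{CFa}, in the following form.

\begin{thm}[Cotner--Feng]\label{thm.CF}
Let $\tau$ arise from $(\vec G,x,\rho,\vec\phi)$ by the twisted Yu construction of \cite{FKS}, with each $\phi_i$ trivial on the image of $G^i_\scn(F)$. Then
\[
\varphi^\FS_\tau|_I\sim({}^Lj_T\circ\varphi_{\mu_\circ\phi})|_I
\]
for some lift $T$ of a maximal torus $\sT\subset\sG$ and some depth-zero character $\mu_\circ$ of $T(F)$, such that a constituent of $\rho|_{\sG(k)}$ lies in the geometric series of $(\sT,\mu_\circ)$. Here $\varphi_{\mu_\circ\phi}$ is the Langlands parameter of the character $\mu_\circ\phi$ of $T(F)$, and ${}^Lj_T$ is the $L$-embedding given by the $\chi$-data of \cite[\S4.2]{FKS}.
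\end{thm}

\begin{cor}\label{cor.inertia}
If $\pi$ is irreducible and $H$-distinguished, then $\varphi^\FS_{\pi^\vee}|_I\sim\varphi^\FS_{\pi\circ\theta}|_I$.
\end{cor}

\begin{proof}
Fargues--Scholze parameters are compatible with parabolic induction and with twisting \cite[Theorem I.9.6]{FS}. An unramified twist does not change the restriction to $I$. By Lemma \ref{lem.reduce} we may therefore assume that $\pi$ is supercuspidal.

Take the two data of Proposition \ref{prop.series}. A common refactorization makes the $\phi_i'$ trivial on the simply connected covers \cite[\S3.7]{Kal19}. This step, and the passage to the twisted construction, tensor $\rho_1$ and $\rho_2$ with one and the same character. That character is trivial on unipotent elements, so the conclusion about geometric series persists.

Let $(T_1,\mu_1)$ and $(T_2,\mu_2)$ be the depth-zero pairs supplied by Theorem \ref{thm.CF}. The constituents of $\rho_i|_{\sG(k)}$ are all conjugate under $K$. So after conjugating one pair by $K$, the two reductions are geometrically conjugate. There are then a finite unramified extension $F'/F$ and an element of $G^0(F')_{x,0}$ that carries $T_1$ to $T_2$ and matches the characters $\mu_i\circ N_{F'/F}$ on $T_i(F')_0$. Those characters determine the restrictions of the $\varphi_{\mu_i}$ to $I$, so these restrictions correspond.

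The $\chi$-data of \cite{FKS} are unramified on the roots of $G^0$. On the other roots they are inflated from the centers of the $G^i$. So ${}^Lj_{T_i}$ is a composite ${}^LT_i\to{}^LG^0\to{}^LG$ whose second map does not depend on $i$ \cite[Proposition 6.9]{KalD}. Since $T_i$ is maximally unramified in $G^0$, the first map restricts over $I$ to the standard embedding. Finally, $\phi'$ multiplies both parameters by the same cocycle with values in $Z(\widehat{G^0})$. The two inertial parameters are therefore conjugate.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm.intro2}]
(1) Let $\Pi$ be the Kaletha packet of $\pi$, and let $\pi$ be a constituent of $\pi_{(S,\mu)}$. By Corollary \ref{cor.dual}, both $\pi^\vee$ and $\pi\circ\theta$ are constituents of $\pi_{(S,\mu)}^\vee$. By (P), the packets $\Pi^\vee$ and $\Pi\circ\theta$ then meet, so they are equal.

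(2) By Theorem \ref{thm.support}, the cuspidal supports of $\pi^\vee$ and $\pi\circ\theta$ are represented by constituents of the same $\pi_{(S,\mu^{-1})}$. By (P) these constituents lie in one packet. In the regular case they coincide.

Part (3) is Theorem \ref{thm.langlands}, and part (4) is Corollary \ref{cor.inertia}.
\end{proof}

For a parameter $\varphi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LG$, its \emph{infinitesimal parameter} is $w\mapsto\varphi(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2}))$.

\begin{cor}\label{cor.full}
Let $\pi\mapsto\varphi_\pi$ be a local Langlands correspondence for $G$ and its Levi subgroups with the following properties.
\begin{enumerate}
\item[(a)] The infinitesimal parameter of $\varphi_\pi$ is $\varphi_\pi^\sss$ whenever the latter is defined.
\item[(b)] Tempered representations have bounded parameters.
\item[(c)] The parameter of $J(P,\tau,\lambda)$ is the twist of $\varphi_\tau$ by $|\lambda|$, composed with ${}^LM\to{}^LG$.
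\end{enumerate}
Let $\pi$ be irreducible and $H$-distinguished, with cuspidal support in a Kaletha packet. Suppose that $\pi$ is tempered or that \textup{(T)} holds. Then $\pi^\vee$ and $\pi\circ\theta$ lie in the same $L$-packet. If the contragredient and $\theta$ permute the $L$-packets, this is Conjecture \ref{conj} for $\pi$.
\end{cor}

\begin{proof}
A bounded parameter is determined up to conjugacy by its infinitesimal parameter. Indeed, polar decomposition recovers $\varphi|_{W_F}$ and the neutral element of the $\mathfrak{sl}_2$-triple. Two triples in the centralizer of $\varphi(W_F)$ with the same neutral element are conjugate there. So the tempered case follows from Theorem \ref{thm.intro2}(2), (a) and (b).

Suppose that (T) holds, and write $\pi=J(P,\tau,\lambda)$. By Theorem \ref{thm.langlands}, $\tau$ is $M^\vt$-distinguished. Its cuspidal support is an unramified twist of that of $\pi$, so it lies in a Kaletha packet. The tempered case for $M$ gives $\varphi_{\tau^\vee}\sim\varphi_{\tau\circ\vt}$. Now apply (c) to the two formulas of Theorem \ref{thm.langlands}.
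\end{proof}

\end{document}
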